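\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Polynomially Many Traces Are No Better Than One:\\
The Feasibility Region of Approximate Trace Reconstruction\\ at High Deletion Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well can an arbitrary string of length $n$ be approximated from polynomially many traces, if each trace retains each symbol with a small probability $\rho$? We answer this question over every fixed alphabet, in the limit $\rho\to0$.

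\smallskip
For binary strings it is known that a single trace yields an $n$-bit string sharing a subsequence of length $(2/3-o(1))n$ with the source. We prove that for all $\eps,C>0$, once $\rho$ is below a constant $\rho_0(\eps,C)$, even $n^C$ traces do not yield $(2/3+\eps)n$. For constant $\rho$ and constant accuracy, the lower bounds in the literature do not grow with $n$.

\smallskip
Over $q$ letters, suppose that the output may differ from the source by $\gamma n$ insertions and $\delta n$ deletions. The threshold is then the boundary of the polygon that Guruswami, Haeupler and Shahrasbi found for list-decoding adversarial errors. Outside the polygon one trace suffices. Inside it $n^C$ traces do not, even if the algorithm may make $\exp(n^{0.99})$ guesses.

\smallskip
For the proof we build codes that have optimal list-decoding resilience and whose codewords all have nearly the same trace distribution. The inner code is the Bukh--Ma code. Most of the work goes into the outer code, a tower of periodic words that are far apart in edit distance but have identical pair statistics.
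\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A \emph{trace} of a string $x\in[q]^n$ is obtained by keeping each symbol independently with probability $\rho$ and deleting the others. We write $\Tr_\rho(x)$ for its distribution. Trace reconstruction asks for an unknown $x$, given independent traces. Exact reconstruction is now known to need superpolynomially many traces in the worst case~\cite{OAIlower}. It is therefore natural to ask how close one can get with a polynomial number.

Call $v$ a \emph{$(\gamma,\delta)$-approximation} of $x$ if $v$ can be obtained from $x$ by at most $\gamma n$ insertions and $\delta n$ deletions. For a random string, a constant number of traces gives any constant accuracy. For arbitrary strings the achievable accuracy has been an open problem. This paper determines it when $\rho$ is small. Throughout, algorithms know $n$ and $\rho$, may be randomized, and have unlimited running time.

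\subsection{Prior Results and Related Works}

\noindent\textbf{Exact reconstruction.}
The problem was posed in this form by Batu, Kannan, Khanna and McGregor~\cite{BKKM}. For constant $\rho$, the upper bound $\exp(O(n^{1/3}))$~\cite{DOS,NP} was improved to $\exp(\widetilde O(n^{1/5}))$ by Chase~\cite{ChaseU} and to a quasipolynomial by Burudgunte, Valiant and Wang~\cite{BVW}. A recent OpenAI preprint gives $\exp((\log n)^{3+o(1)})$~\cite{OAIupper}. The lower bounds $\widetilde\Omega(n^{5/4})$~\cite{HL} and $\widetilde\Omega(n^{3/2})$~\cite{ChaseL} were raised to $n^{\Omega(\log\log n)}$ in~\cite{OAIlower}. These lower bounds hide a small difference in a long common background, and so they do not prevent a good approximation.

\smallskip
\noindent\textbf{Approximate reconstruction.}
Davies, R\'acz, Rashtchian and Schiffer~\cite{DRRS} gave algorithms for several classes of strings with long runs. They also showed that reaching edit distance $\eps n$ is as hard as distinguishing strings of length $\Theta(1/\eps)$. For constant $\eps$ and constant success probability, this lower bound is a constant. Random strings were studied by Chase and Peres~\cite{CP}, by Chen, De, Lee, Servedio and Sinha~\cite{CDLSSfew}, and by Chakraborty, Das and Krauthgamer~\cite{CDK}, who raise the worst case as an open direction.

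The closest earlier result is due to Chen, De, Lee, Servedio and Sinha~\cite{CDLSSone}. They consider a \emph{single} trace of a worst-case binary string at high deletion rate. They show that the best $n$-bit output has a longest common subsequence of length $(2/3\pm o(1))n$ with the source. The idea of using the list-decodability of Bukh--Ma codes to limit reconstruction is theirs.

\smallskip
\noindent\textbf{List decoding.}
For $1\le z\le q-1$ let $\theta_z=z(2q-1-z)/q$, and let
\[
F_q=\{(\gamma,\delta)\in[0,\infty)^2:\ \gamma+2z\delta<\theta_z\text{ for some }z\in\{1,\dots,q-1\}\}.
\]
This is the polygon with vertices $(0,0)$ and $\big(\frac{i(i-1)}q,\frac{q-i}q\big)$ for $1\le i\le q$. Guruswami, Haeupler and Shahrasbi~\cite{GHS} proved that $F_q$ is the set of adversarial insertion and deletion rates from which codes of positive rate can be list-decoded.

\subsection{Our Results}

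We show that the single-trace constant $2/3$ remains optimal for any polynomial number of traces.

\begin{theorem}\label{thm:binary}
For all $\eps,C>0$ there is $\rho_0>0$ such that the following holds for all sufficiently large $n$ and all $\rho\le\rho_0$. For every algorithm that reads $n^C$ traces and outputs $v\in\{0,1\}^n$, there is a source $x\in\{0,1\}^n$ for which
\[
\Pr\big[\LCS(x,v)\ge(2/3+\eps)n\big]\le n^{-C}.
\]
\end{theorem}

This is one point of a characterization that covers all alphabets and all mixtures of insertions and deletions.

\begin{theorem}\label{thm:region}
Fix $q\ge2$ and $\gamma,\delta\ge0$.
\begin{enumerate}
\item Suppose $(\gamma,\delta)$ lies outside the closure of $F_q$ and $\rho n\to\infty$. Then for every $x\in[q]^n$, a $(\gamma,\delta)$-approximation can be computed from one trace with probability $1-o(1)$.
\item Suppose $(\gamma,\delta)\in F_q$. For all $C>0$ and $\kappa\in(0,1)$ there is $\rho_0>0$ such that the following holds for all sufficiently large $n$ and all $\rho\le\rho_0$. If an algorithm reads $n^C$ traces and outputs $\exp(n^{1-\kappa})$ strings, then for some $x\in[q]^n$ the probability that one of them is a $(\gamma,\delta)$-approximation of $x$ is at most $n^{-C}$.
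\end{enumerate}
\end{theorem}

In particular, let $\rho\to0$ arbitrarily slowly, with $\rho n\to\infty$. For outputs of length $n$ and any number of traces from $1$ to $n^{O(1)}$, the optimal worst-case value of $\LCS(x,v)/n$ tends to
\[
\min_{1\le z<q}\ \frac{q+z(z+1)}{q(2z+1)}.
\]
The first part of Theorem~\ref{thm:region} is easy. The second follows from the existence of the following codes.

\begin{theorem}\label{thm:codes}
For every $(\gamma,\delta)\in F_q$ there is a constant $\Lambda$ with the following property. For all $C>0$ and $\kappa\in(0,1)$ there is $\rho_0>0$ such that, for all sufficiently large $n$, some code $\mathcal X\subseteq[q]^n$ of size at least $\exp(n^{1-\kappa})$ satisfies:
\begin{enumerate}
\item every string is a $(\gamma,\delta)$-approximation of at most $\Lambda$ codewords;
\item $\|\Tr_\rho(x)-\Tr_\rho(x')\|_1\le n^{-C}$ for all $x,x'\in\mathcal X$ and all $\rho\le\rho_0$.
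\end{enumerate}
\end{theorem}

Some upper bound on $\rho$ is necessary, since a trace is itself a $(0,1-\rho+o(1))$-approximation. For constant $\rho$, the number $n^C$ cannot be replaced by an arbitrary quasipolynomial~\cite{BVW}. Our constant $\rho_0$ is very small and depends on $C$. We do not determine the exact region for a given constant $\rho$, and we make no claim about the outer boundary of $F_q$ itself.

\subsection{Our Techniques}

\subsubsection{Reducing to an Outer Code}

The key idea of~\cite{GHS} is that a string can correlate with only a bounded number of well-separated frequencies, however it is stretched. Hence the Bukh--Ma code~\cite{BM}, which has one word for each frequency, can have arbitrarily many codewords while its list size stays fixed. It therefore turns a crude outer code, over any constant alphabet, into a code of optimal resilience.

At a small retention probability, an inner codeword is usually deleted entirely. So we need an outer code that stays hidden whenever its letters usually vanish.

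\begin{theorem}\label{thm:outer}
For all $\alpha,\kappa\in(0,1)$ and $C>0$ there are a finite alphabet $\Sigma$ and $\tau>0$ such that, for all sufficiently large $n$, some $\mathcal W\subseteq\Sigma^n$ of size at least $\exp(n^{1-\kappa})$ has the following properties.
\begin{enumerate}
\item $\LCS(w,w')\le\alpha n$ for distinct $w,w'\in\mathcal W$.
\item Let $(P_a)_{a\in\Sigma}$ be finitely supported distributions on strings, each giving the empty string probability at least $1-\tau$. Let $P(w)$ be the law of the concatenation of independent samples from $P_{w_1},\dots,P_{w_n}$. Then $\|P(w)-P(w')\|_1\le n^{-C}$ for all $w,w'\in\mathcal W$.
\end{enumerate}
\end{theorem}

Here $\tau$ does not depend on $n$, so a constant fraction of the letters may be revealed.

\subsubsection{Constructing the Outer Code}

The code is built in about $\log\log n$ levels. The words of one level are the letters of the next. Each level roughly squares both the length of a letter and the statistical distance $\sigma$ between letters.

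This squaring scheme follows~\cite{OAIlower}. That paper also contains three mechanisms that we use. Overlap between the traces of consecutive powers of a word hides positions. Prouhet-type cancellation removes the terms of first order in $\sigma$. Spreading a term over many positions reduces its $L^2$ norm. We prove the versions that we need.

The difficulty here is that the words of each level must differ almost everywhere, because a constant-factor loss of distance per level would leave nothing at the top. Such words have many second-order terms, one for each pair of positions. To cancel them we use periodic words in which every pair of letters, at every gap, occurs equally often. These come from linear recurrences over a finite field, composed with balanced Bukh--Ma words. Iterating frequency-separated patterns to preserve edit distance goes back to Feldman~\cite{Feldman}.

After this cancellation, a few terms survive for each gap $g$, at the two ends of the periodic part. Adding their norms would lose a polynomial factor at each level, which the recursion cannot afford. We instead carry a stronger hypothesis, under which the terms at gap $g$ have squared norm about $\sigma^4/g$ and are essentially orthogonal. The sum over $g$ is then harmonic, and the total loss in the exponent converges.

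\section{Preliminaries}

\subsection{List-Decodable Bukh--Ma Codes}

Fix $z\in\{1,\dots,q-1\}$ and note that $1\le\theta_z\le q-1$. We use an unnormalized form of the advantage of~\cite{GHS}:
\[
\adv(u,v)=(2z+1)\LCS(u,v)-|v|-\frac{z+z^2}{q}|u|=\theta_z|u|-I-2zD.
\]
Here $D=|u|-\LCS(u,v)$ and $I=|v|-\LCS(u,v)$ are the least numbers of deletions and insertions that turn $u$ into $v$.

\begin{theorem}[{\cite[Section 5]{GHS}}]\label{thm:ghs}
Let $\eps>0$ be sufficiently small, with $1/\eps$ an integer. There is $\Lambda_0=O(q^5/\eps^2)$ such that the following holds for large $L$. Consider the Bukh--Ma code, which consists of the length-$L$ words $1^s2^s\cdots q^s1^s2^s\cdots$ in which $s<L$ is a power of $\eps^{-4}$. For every string $v$, at most $\Lambda_0$ codewords $u$ satisfy $\adv(u,v)\ge\eps\theta_zL$.
\end{theorem}

The number of codewords tends to infinity with $L$, whereas $\Lambda_0$ does not depend on $L$.

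\subsection{Strings and Concatenation}

A \emph{factor} is a contiguous substring. A code of length $M$ has \emph{relative LCS} at most $\alpha$ if distinct codewords satisfy $\LCS\le\alpha M$. The next lemma is a variant of the span argument of~\cite{BGH}. It is proved in Appendix~\ref{app:lcs}.

\begin{lemma}\label{lem:lcs}
Let $\mathcal C_1,\dots,\mathcal C_h$ be codes of length at least $6$, where the letters of $\mathcal C_{i+1}$ are the codewords of $\mathcal C_i$. If $\mathcal C_i$ has relative LCS at most $\alpha_i$, then the iterated concatenation has relative LCS at most $4\sum_i\alpha_i$.
\end{lemma}

\subsection{Measures on Strings}

A \emph{measure} is a finitely supported real function on strings, and a \emph{law} is a nonnegative measure of mass one. Measures are multiplied by concatenation: $(\mu\mu')(y)=\sum_{y=y_1y_2}\mu(y_1)\mu'(y_2)$. The unit $1$ is the point mass at the empty string. The $\ell^1$ norm is submultiplicative, and $\Tr_\rho(xx')=\Tr_\rho(x)\Tr_\rho(x')$.

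For a law $A$, put $\|\mu\|_A^2=\sum_y\mu(y)^2/A(y)$. This is infinite unless $\mu$ vanishes wherever $A$ does. Cauchy--Schwarz gives
\[
\|\mu\|_1\le\|\mu\|_A,\qquad \|\mu\mu'\|_{AA'}\le\|\mu\|_A\|\mu'\|_{A'}.
\]

\begin{definition}[Small and Dominated Measures]
A measure $\mu$ is \emph{$(s,e)$-small relative to $A$} if $\mu=\mu_1+\mu_2$ with $\|\mu_1\|_A\le s$ and $\|\mu_2\|_1\le e$. For nonnegative $\mu,\nu$ we write $\mu\preceq_{B,e}\nu$ if $\|(\mu-B\nu)_+\|_1\le e$.
\end{definition}

Note that $\mu\preceq_{B,e}\nu\preceq_{B',e'}\lambda$ implies $\mu\preceq_{BB',\,e+Be'}\lambda$.

The norms of a polynomial are those of its coefficient sequence. We will use the following bound, which holds because division by $1-X$ takes partial sums:
\begin{equation}\label{eq:divide}
f=(1-X)^rv,\ \ f\text{ supported on $d$ consecutive exponents}\quad\Longrightarrow\quad\|v\|_1\le d^r\|f\|_1.
\end{equation}

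The next lemma says that a long padding hides the position of anything placed inside it. It is a quantitative form of the zero--two law~\cite{OS}, and it is proved in Appendix~\ref{app:slide}.

\begin{lemma}[Sliding]\label{lem:slide}
Let $A$ be a law with $\|(1-A)A^m\|_1\le1$, where $m\ge1$.
\begin{enumerate}
\item $\|(1-A)A^t\|_1\le8\sqrt{m/t}$ for all $t\ge1$.
\item Let $f=\sum_if_iX^i=(1-X)^rv$ be supported on $[s,n-s]$, where $s\ge r$. For every measure $Z$,
\[
\Big\|\sum_if_i\,A^iZA^{n-i}\Big\|_1\le\big(23\sqrt{rm/s}\big)^r\,\|v\|_1\|Z\|_1.
\]
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:outer}: Hidden Outer Codes}

Levels are indexed by $k\ge k_0$, where $k_0$ is a large constant. Level $k$ has alphabet $\Sigma_k=\{0,\dots,k^2-1\}$. Within a level we write $N=k^2$ and $r=k^3$. We begin with the periodic words.

\begin{lemma}\label{lem:patterns}
For large $k$ there are integers $\ell\mid\Pi$ with $\Pi\le\exp(k^{O(1)})$, and $\Pi$-periodic words $\pi_c:\mathbb Z\to\Sigma_k$ for $c\in\Sigma_{k+1}$, with the following properties. A \emph{block} is an interval $[j\ell,(j+1)\ell)$.
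\begin{enumerate}
\item[(a)] For each block $J$ and letter $a$, the polynomial $\sum_{i\in J}(\one[\pi_c(i)=a]-1/N)X^i$ is divisible by $(1-X)^r$. Each letter occurs at least $r$ times in each block. All the words agree on $[0,\ell)$.
\item[(b)] For all letters $a,b$ and all $g\ge1$, the number of residues $i$ modulo $\Pi$ with $\pi_c(i)=a$ and $\pi_c(i+g)=b$ does not depend on $c$.
\item[(c)] For every $h\ge6$, the restrictions to $[0,h\Pi)$ have relative LCS at most $44/k^2$.
\end{enumerate}
\end{lemma}

Each level has a scale $m=m_k$, starting with $m_{k_0}=2^{2^{k_0}}$. Put
\[
K=\lceil m^{1/k^2}\rceil,\qquad M_0=K^3m,
\]
and let $M_1$ be the least integer with $M_1\ge k^2M_0$ and $M_1\equiv\ell\pmod\Pi$. A letter $c\in\Sigma_{k+1}$ is encoded by
\[
w_c=0^{M_0}\ \pi_c(0)\cdots\pi_c(M_1-1)\ 0^{M_0}.
\]
Its length is $M=2M_0+M_1$. The two runs of zeros are the \emph{pads}, and the rest is the \emph{core}. All cores have the same first block and the same last block. The next scale is $m_{k+1}=KMm$.

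Since $m_{k+1}\ge m_k^2$, we have $m_k\ge2^{2^k}$. So for large $k$, the number $K$ exceeds $\log m$ and any given quantity of the form $\exp(k^{O(1)})$. In particular $M\le K^4m$ and $m_{k+1}\le K^5m^2$.

The pads and the last block make up at most a $3/k^2$ fraction of $w_c$. By Lemma~\ref{lem:patterns}(c),
\begin{equation}\label{eq:levelLCS}
\LCS(w_c,w_{c'})\le50M/k^2\qquad(c\ne c').
\end{equation}

We now state the induction hypothesis.

\begin{definition}[Hidden Families]
Let $(P_a)_{a\in\Sigma_k}$ be laws, and put $A=P_0$. The family is \emph{$\sigma$-hidden at level $k$} if the following hold.
\begin{enumerate}
\item[(H1)] $\|(1-A)A^m\|_1\le1/2$.
\item[(H2)] For all $a,b$, we have $P_a\preceq_{K,\,\sigma^{2.9}}P_b$ and $P_a\preceq_{K^9,\,\sigma^{4.2}}P_b$.
\item[(H3)] There are measures $\Delta_a$ of total mass zero, with $\Delta_0=0$ and $\|P_a-A-\Delta_a\|_1\le2\sigma^{4.2}$, such that for all integers $0\le t\le m$ and all $\lambda\in\mathbb R^{t+1}$,
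\[
\Big\|\sum_{j=0}^t\lambda_j\,A^{t+j}\Delta_aA^{2t-j}\Big\|_{A^{3t+1}}\le\sigma\,(t+1)^{-1/4}\,\|\lambda\|_2.
\]
\end{enumerate}
\end{definition}

Taking $t=0$ gives $\|\Delta_a\|_A\le\sigma$. Hence $\|P_a-A\|_1\le2\sigma$ when $\sigma\le1/2$. Condition (H2) will let us change the reference law from one level to the next.

\begin{lemma}\label{lem:step}
There are absolute constants $c_0,C_0$ such that the following holds for every $C_1\ge C_0$ and all $k$ sufficiently large in terms of $C_1$. If $m^{-2C_1}\le\sigma\le m^{-C_1}$ and $(P_a)$ is $\sigma$-hidden at level $k$, then $(P(w_c))_{c\in\Sigma_{k+1}}$ is $K^{c_0}\sigma^2$-hidden at level $k+1$.
\end{lemma}

The two lemmas imply the theorem.

\begin{proof}[\bf Proof of Theorem~\ref{thm:outer}]
Let $C_1=\max\{C_0,8(C+2)/\kappa\}$ and let $k_0$ be large. Put
\[
\Sigma=\Sigma_{k_0},\qquad\sigma_{k_0}=m_{k_0}^{-2C_1},\qquad\tau=\sigma_{k_0}^{4.2}.
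\]
The given laws satisfy $\|1-P_0\|_1\le2\tau$ and $\|P_a-P_b\|_1\le2\tau$. So they are $\sigma_{k_0}$-hidden at level $k_0$, with all $\Delta_a=0$.

Define $\sigma_{k+1}=K^{c_0}\sigma_k^2$ and write $\sigma_k=m_k^{-E_k}$. Since $m^2\le m_{k+1}\le K^5m^2$, as long as $E_k\ge1$ we have
\[
(1-O(k^{-2}))E_k\le E_{k+1}\le E_k.
\]
For large $k_0$ it follows that $C_1\le E_k\le2C_1$ for all $k$. So Lemma~\ref{lem:step} applies at every level. Expanding the letters of $\Sigma_k$ down to $\Sigma$ gives words of a common length $L_k$, whose laws are pairwise within $\ell^1$ distance $4m_k^{-C_1}$.

We have $L_k\le m_k$ by induction. For $k>k_0$ we also have $L_k\ge m_{k-1}$, and so $L_{k+1}/L_k\le m_{k-1}^3\le L_k^3$. Given a large $n$, take the largest $k$ with $L_k\le n^{\kappa/2}$. Then $m_k\ge L_k\ge n^{\kappa/8}$. Put $h=\lfloor n/L_k\rfloor$, so that $h\ge n^{1-\kappa}$.

A word in $\Sigma_k^h$ has $\LCS>\alpha h/8$ with at most $4^hN^{(1-\alpha/8)h}$ words. Since $N\to\infty$ with $n$, a greedy choice gives $e^h$ words with relative LCS at most $\alpha/8$. Expand them down to $\Sigma$ and append zeros to reach length $n$. This is $\mathcal W$.

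By Lemma~\ref{lem:lcs} and \eqref{eq:levelLCS}, the relative LCS of $\mathcal W$ is at most $200\sum_{j\ge k_0}j^{-2}+\alpha/2+o(1)\le\alpha$. Changing one level-$k$ letter at a time gives $\|P(w)-P(w')\|_1\le4hm_k^{-C_1}\le n^{-C}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:patterns}}

Fix a prime $p\in[k^{25},2k^{25}]$. We construct words over $\F_p$ with equal pair statistics, and then replace each field element by a block.

\paragraph{Step 1. Equal pair statistics.}
Fix a generator $\omega_0$ of $\F_{p^2}^*$ and let $\nu=\omega_0^{p+1}\in\F_p$. Consider the generators $\omega$ with $\omega^{p+1}=\nu$. Their number is
\[
\varphi(p^2-1)/\varphi(p-1)\ge\varphi(p+1)\ge\sqrt{p/2}.
\]
They give at least $\sqrt{p/8}$ values of $t=\omega+\omega^p$. For each such $t$, define $\xi=\xi^t$ by
\[
\xi_0=0,\qquad\xi_1=1,\qquad\xi_{i+2}=t\xi_{i+1}-\nu\xi_i.
\]
Then $\xi_i=\psi(\omega^i)$, where $\psi(y)=(y-y^p)/(\omega-\omega^p)$ is an $\F_p$-linear functional with kernel $\F_p$. The period is $p^2-1$.

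The following pair property of such sequences is classical~\cite{Zierler}. If $p+1\nmid g$, then $\omega^g\notin\F_p$, and so $y\mapsto(\psi(y),\psi(\omega^gy))$ is a bijection onto $\F_p^2$. Thus $(\xi_i,\xi_{i+g})$ takes every value other than $(0,0)$ exactly once per period. If $g=(p+1)j$, then $\xi_{i+g}=\nu^j\xi_i$. Moreover $\xi_i$ equals zero $p-1$ times per period and takes each other value $p$ times. In both cases the pair counts do not depend on $t$.

\paragraph{Step 2. Short common subsequences.}
Put $G=k^2$. We have $\xi_g=U_g(t)$, where $U_0=0$ and $U_g$ is a monic polynomial of degree $g-1$ for $g\ge1$. Also $U_g(t)\ne0$ for $1\le g\le G$, and
\[
\xi_{i+g}=U_g(t)\xi_{i+1}-\nu U_{g-1}(t)\xi_i.
\]
So for $1\le g<g'\le G$, all triples $(\xi_i,\xi_{i+g},\xi_{i+g'})$ lie on a plane of the form
\[
y_3=\frac{U_{g'}(t)}{U_g(t)}\,y_2+\mathrm{const}\cdot y_1.
\]
Say that $t$ and $t'$ \emph{clash} if $U_{g'}(t)/U_g(t)=U_{h'}(t')/U_h(t')$ for some $1\le g<g'\le G$ and $1\le h<h'\le G$. A given $t'$ clashes with at most $G^5$ values of $t$. Since $\sqrt{p/8}/G^5\ge(k+1)^2$, we can greedily choose $(k+1)^2$ values of which no two clash.

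Take two chosen values $t,t'$ and a common subsequence of length $s$ of the first periods of $\xi^t$ and $\xi^{t'}$. It contains $s-2$ triples of consecutive letters. In each word their spans sum to at most $2p^2$. Hence all but $4p^2/G$ triples have span at most $G$ in both words.

For each of the at most $G^4$ choices of gaps, such a triple lies on two distinct planes, so it has at most $p$ possible values. By Step~1, its value determines its position. Therefore
\[
s\le2+4p^2/G+G^4p\le8(p^2-1)/k^2.
\]

\paragraph{Step 3. Balanced Bukh--Ma blocks.}
Let $\ell=N^{p+r}$. For $0\le j<p$ and $0\le i<\ell$, let $\beta_j(i)$ be the sum modulo $N$ of the base-$N$ digits of $\lfloor i/N^j\rfloor$. This is a Bukh--Ma word with run length $N^j$, whose runs are arranged in Prouhet's order~\cite{AS}.

For an $N$-th root of unity $\zeta\ne1$,
\[
\sum_{i<\ell}\zeta^{\beta_j(i)}X^i=\Big(\sum_{i<N^j}X^i\Big)\prod_{e=j}^{p+r-1}\ \sum_{d<N}\zeta^dX^{dN^e}.
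\]
The product has at least $r$ factors, and each vanishes at $X=1$. Fourier inversion gives the divisibility in (a). In particular, each letter occurs $\ell/N\ge r$ times.

Let $j<j'$. Every aligned interval of length $N^{j+1}$ in $\beta_j$ contains each letter $N^j$ times. So a factor of $\beta_j$ of length $d$ contains any letter at most $d/N+2N^j$ times. The word $\beta_{j'}$ consists of $\ell/N^{j'}$ constant pieces, and a common subsequence matches these into disjoint factors of $\beta_j$. Hence
\[
\LCS(\beta_j,\beta_{j'})\le\ell/N+2N^j\ell/N^{j'}\le3\ell/k^2.
\]

\paragraph{Step 4. Substitution.}
Index the chosen values of $t$ by $c\in\Sigma_{k+1}$. Obtain $\pi_c$ from $\xi^t$ by replacing each $j\in\F_p$ with $\beta_j$. Then $\Pi=(p^2-1)\ell$. Property (a) follows from Step~3 and $\xi_0=0$.

For (b), fix the residue $i_0\in[0,\ell)$ of $i$ modulo $\ell$. The pair $(\pi_c(i),\pi_c(i+g))$ is then a fixed function of a pair of entries of $\xi^t$ at gap $\lfloor(i_0+g)/\ell\rfloor$, and Step~1 applies.

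Property (c) is Lemma~\ref{lem:lcs} applied to the blocks, the periods of the $\xi^t$, and the repetition code of length $h$. Their relative LCS are at most $3/k^2$, $8/k^2$ and $0$. \qed

\subsection{Proof of Lemma~\ref{lem:step}}

Write $P'_c=P(w_c)$, $A'=P'_0$ and $m'=m_{k+1}$. The next value of $K$ is at least the current one. We use the following conventions.
\begin{itemize}
\item $O^*(Y)$ denotes a quantity bounded by $m^{O(1)}Y$, with an absolute exponent. We take $C_0$ so large that each bound $O^*(\sigma^{a+0.01})$ below is at most $\sigma^a/m$.
\item $R$ denotes a quantity bounded by $\exp(k^{O(1)})$, which may change from line to line. Thus $R\le K$.
\end{itemize}

For $k\ge40C_1$ we have $K^{-r}\le m^{-k}\le\sigma^{20}$. So if $u\ge1$ and $s\ge uM_0/4$, the factor in Lemma~\ref{lem:slide} satisfies
\begin{equation}\label{eq:factor}
\big(23\sqrt{rm/s}\big)^r\le(K\sqrt u)^{-r}\le u^{-r/2}\sigma^{20}.
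\end{equation}

We use (H3) for $t>0$ only through the following estimate, whose proof is in Section~\ref{sec:pairs}.

\begin{lemma}\label{lem:pairs}
Assume (H3), and fix letters $a,b$. Let $\Delta_{i,i'}$ be the product of $n$ factors with $\Delta_a$ in position $i$, $\Delta_b$ in position $i'$, and $A$ elsewhere. For real coefficients $x_{i,i'}$ supported on $2m<i<i'<n-2m$,
\[
\Big\|\sum x_{i,i'}\Delta_{i,i'}\Big\|_{A^n}\le O(\log m)\,\sigma^2\Big(\sum\frac{x_{i,i'}^2}{\min(i'-i,m)}\Big)^{1/2}.
\]
\end{lemma}

\paragraph{Step 1. Condition (H1).}
We have $\|A'-A^M\|_1\le2M\sigma$. By Lemma~\ref{lem:slide},
\[
\|(1-A')A'^{m'}\|_1\le M\|(1-A)A^{Mm'}\|_1+O^*(\sigma)\le8\sqrt{Mm/m'}+O^*(\sigma).
\]
Since $m'=KMm$, this is at most $1/2$.

\paragraph{Step 2. Exchanging letters.}
Put
\[
(B_0,B_1,B_2)=(2,\,2K,\,2K^9),\qquad(e_0,e_1,e_2)=(\sigma^2,\,\sigma^{2.9},\,\sigma^{4.2}).
\]
Define sets of strings $G_0\subseteq G_1\subseteq G_2$ by
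\begin{align*}
G_0&=\{y:\ |P_a(y)-A(y)|\le m^{-5}A(y)\text{ for all }a\},\\
G_j&=\{y:\ P_a(y)\le B_jP_b(y)\text{ for all }a,b\}\qquad(j=1,2).
\end{align*}
We claim that
\begin{equation}\label{eq:badmass}
P_a(G_j^c)=O^*(e_j)\qquad\text{for all $a$ and $j$}.
\end{equation}

If $y\notin G_0$, then for some $b$ either $|\Delta_b(y)|$ or $|(P_b-A-\Delta_b)(y)|$ exceeds $m^{-5}A(y)/2$. By the inequalities of Chebyshev and Markov, $A(G_0^c)=O^*(\sigma^2)$. Hence
\[
P_a(G_0^c)\le A(G_0^c)+\sigma\sqrt{A(G_0^c)}+2\sigma^{4.2}=O^*(\sigma^2).
\]
If $j\ge1$ and $y\notin G_j$, choose $a$ and $b$ to maximize and to minimize the probability of $y$. Then $P_a(y)\le2(P_a-\frac12B_jP_b)_+(y)$. Summing over $y$ and using (H2) gives the bound $2N^2e_j$. This proves \eqref{eq:badmass}.

Now let $\mu,\mu'$ be products of $n\le m^5$ nonnegative measures of mass at most one. Suppose that in each position their factors are either equal, or are the restrictions $P_a|_{G_j}$ and $P_b|_{G_j}$ for some letters $a,b$. Then
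\begin{equation}\label{eq:exchange}
\mu\preceq_{10B_j^4,\ O^*(\sigma^{10})}\mu'.
\end{equation}
To see this, compare the product measures on $n$-tuples, before concatenation. The tuples that leave $G_0$ in at least five of the differing positions have mass $O^*(\sigma^{10})$. On the other tuples, the ratio is at most $B_j^4\big(\frac{1+m^{-5}}{1-m^{-5}}\big)^n\le10B_j^4$.

Combining \eqref{eq:badmass} and \eqref{eq:exchange} for $j=2$, every word $w\in\Sigma_k^n$ with $n\le m^5$ satisfies
\begin{equation}\label{eq:reference}
A^n\preceq_{K^{37},\ O^*(\sigma^{4.2})}P(w).
\end{equation}

\paragraph{Step 3. Condition (H2).}
The idea is that two exceptional outputs cannot tell the words $w_c$ apart, because the same two letters occur nearby in all of them.

Fix $j\in\{0,1\}$. Let $\hat A=A|_{G_j}/A(G_j)$ and $H_a=P_a|_{G_j^c}$. By (H1) and \eqref{eq:badmass}, we have $\|(1-\hat A)\hat A^m\|_1\le1$. So Lemma~\ref{lem:slide} applies to $\hat A$.

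For a set $T$ of positions, let $\Phi_c(T)$ be the product of $M$ factors with $H_{w_c(i)}$ in each position $i\in T$ and $\hat A$ elsewhere. Put $\Phi_c=\sum_{|T|\le2}\Phi_c(T)$.

Expand $P'_c$ using $P_a=P_a|_{G_j}+H_a$. The terms with three or more factors $H_a$ have total mass $O^*(e_j^3)$. Apply \eqref{eq:exchange} to each remaining term, and note that $1\le A(G_j)^{-M}\le2$. This gives
\begin{equation}\label{eq:sandwich}
P'_c\preceq_{10B_j^4,\ O^*(e_j^3)}\Phi_c,\qquad\Phi_c\preceq_{20B_j^4,\ O^*(e_j^3)}P'_c.
\end{equation}
We next show that
\begin{equation}\label{eq:absorb}
\Phi_c\preceq_{R,\ \sigma^{10}}\Phi_{c'}\qquad\text{for all }c,c'.
\end{equation}

The basic move is as follows. Let $Z\ge0$ have mass at most one. Let $i_1,\dots,i_r$ be distinct positions within distance $d=r\Pi$ of $i$. Lagrange interpolation gives coefficients $\lambda_l$ with $|\lambda_l|\le d^r$ such that $(1-X)^r$ divides $X^i-\sum_l\lambda_lX^{i_l}$. Suppose that each of these placements leaves at least $M_0/4$ copies of $\hat A$ on both sides of $Z$. By \eqref{eq:divide}, \eqref{eq:factor} and Lemma~\ref{lem:slide},
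\[
\hat A^iZ\hat A^{n-i}\preceq_{R,\ R\sigma^{20}}\sum_{l=1}^r\hat A^{i_l}Z\hat A^{n-i_l}.
\]

Call a position \emph{inner} if it lies in the core but not in its first or last block. The words $w_c$ and $w_{c'}$ agree at all other positions. Consider a term $\Phi_c(T)$. If $T$ has no inner position, it equals $\Phi_{c'}(T)$. Otherwise there are three cases.
\begin{enumerate}
\item \emph{$T$ is a single position, or a pair at distance at least $M_0/2$.} Apply the move to each inner position in turn, with $Z=H_a$. By Lemma~\ref{lem:patterns}(a), the same block of $w_{c'}$ contains the letter $a$ at least $r$ times.
\item \emph{$T=\{i,i+g\}$ lies in the core and $g<M_0/2$.} Move $Z=H_a\hat A^{g-1}H_b$ as a whole, where $a,b$ are the letters of $w_c$ at $T$. By Lemma~\ref{lem:patterns}(b), this pair of letters occurs at gap $g$ in $\pi_{c'}$ along a residue class modulo $\Pi$. The starting points that keep both positions in the core form an interval of length $M_1-g\ge r\Pi$ containing $i$. So there are $r$ occurrences within distance $d$.
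\item \emph{$T=\{i,i+g\}$ with $g<M_0/2$, and one position lies in a pad.} Say that $i$ is in the left pad and $i+g$ is inner, with letter $b$. The block before that of $i+g$ belongs to the core, and in $w_{c'}$ it contains $b$ at least $r$ times. Moving the pair left to these occurrences keeps its first position in the pad. The right pad is symmetric.
\end{enumerate}
In each case $\Phi_c(T)$ is at most $R$ times a sum of terms $\Phi_{c'}(T')$, plus an error of mass $R\sigma^{20}$. The positions of $T'$ are within distance $d$ of those of $T$, so each $T'$ is used for at most $(2d+1)^2$ sets $T$. Summing over $T$ proves \eqref{eq:absorb}.

By \eqref{eq:sandwich} and \eqref{eq:absorb}, we have $P'_c\preceq_{RB_j^8,\ O^*(e_j^3)}P'_{c'}$. Since $e_0^3=\sigma^6$ and $e_1^3=\sigma^{8.7}$, this gives
\begin{equation}\label{eq:newH2}
P'_c\preceq_{K,\ \sigma^{5.8}}P'_{c'},\qquad P'_c\preceq_{K^9,\ \sigma^{8.4}}P'_{c'}.
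\end{equation}
So (H2) holds at the next level for any parameter at least $\sigma^2$.

\paragraph{Step 4. Cancelling the terms of order one and two.}
Let $w\in\Sigma_k^n$ with $n\le m^5$. Replacing each $P_a$ by $A+\Delta_a$ changes $P(w)$ by $O^*(\sigma^{4.2})$ in $\ell^1$. Now expand the product. A term with $h$ factors $\Delta_a$ has norm at most $\sigma^h$ relative to $A^n$, and there are $\binom nh$ such terms. Thus
\begin{equation}\label{eq:firstorder}
P(w)-A^n\text{ is }\big(O^*(\sigma),O^*(\sigma^{4.2})\big)\text{-small relative to }A^n,
\end{equation}
and the terms with $h\ge3$ have total norm $O^*(\sigma^3)$.

Apply this expansion to $P'_c-A'$. The terms of order zero cancel. The terms of order one with letter $a$ have coefficient polynomial
\[
\sum_i\big(\one[w_c(i)=a]-\one[w_0(i)=a]\big)X^i.
\]
This is supported on the core. By Lemma~\ref{lem:patterns}(a) and \eqref{eq:divide}, applied block by block, it equals $(1-X)^rv$ with $\|v\|_1\le MR$. By Lemma~\ref{lem:slide} and \eqref{eq:factor}, these terms sum to $O^*(\sigma^{20})$ in $\ell^1$.

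For order two, fix nonzero letters $a,b$ and a gap $g$. Both positions must lie in the core. By Lemma~\ref{lem:patterns}(b), the coefficient sequence $f$ of $Z=\Delta_aA^{g-1}\Delta_b$ is the restriction to an interval of a $\Pi$-periodic sequence with mean zero and values in $[-1,1]$.

Taking mean-zero antiderivatives $r$ times shows that this periodic sequence is the $r$-th difference of a periodic sequence bounded by $\Pi^r$. Let $v$ be the restriction of the latter to the same interval. Then
\[
f=(1-X)^rv+f^*_{a,b,g},\qquad\|v\|_1\le MR,\qquad\|f^*_{a,b,g}\|_1\le R,
\]
since $f^*_{a,b,g}$ is supported within distance $r$ of the two ends of the interval. The part $(1-X)^rv$ again contributes $O^*(\sigma^{20})$ in $\ell^1$. What remains is
\[
S_c=\sum_{a,b,g}\sum_i(f^*_{a,b,g})_i\ A^i\Delta_aA^{g-1}\Delta_bA^{M-g-1-i}.
\]
We have $\|S_c\|_{A^M}=O^*(\sigma^2)$, and we have shown that
\begin{equation}\label{eq:secondorder}
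P'_c-A'-S_c\text{ is }\big(O^*(\sigma^3),O^*(\sigma^{4.2})\big)\text{-small relative to }A^M.
\end{equation}

\paragraph{Step 5. Spreading the remaining terms.}
Fix $0\le t\le m'$ and a unit vector $\lambda\in\mathbb R^{t+1}$. Put $n=(3t+1)M\le m^4$ and
\[
\mu=\sum_j\lambda_j\,A'^{\,t+j}(P'_c-A')A'^{\,2t-j},\qquad
\mu_S=\sum_j\lambda_j\,A^{M(t+j)}S_cA^{M(2t-j)}.
\]
By \eqref{eq:firstorder}, \eqref{eq:secondorder} and submultiplicativity, $\mu-\mu_S$ is $(O^*(\sigma^3),O^*(\sigma^{4.2}))$-small relative to $A^n$.

Let $W=\min\{\lfloor\sqrt{t+1}\rfloor,m\}$. Since $t\le K^5m^2$, we have $W\ge\sqrt{t+1}/K^3$. Define
\[
h=\frac{1+X+\dots+X^{W-1}}W,\qquad\chi=1-(1-h)^r.
\]
The polynomial $\chi$ is $h$ times a polynomial of $\ell^1$ norm at most $2^r$. Hence $\|\chi\|_2\le2^rW^{-1/2}$. Its degree is at most $rm$. Moreover $1-\chi=(1-X)^rv$ with $\|v\|_1\le W^r$.

Replace every $f^*_{a,b,g}$ in $\mu_S$ by $\chi f^*_{a,b,g}$. Each pair stays at distance at least $M_0/2$ from the ends of its own segment of length $M$. So it has at least $(t+1)M_0/2$ copies of $A$ on both sides. We apply Lemma~\ref{lem:slide} and \eqref{eq:factor} with $u=t+1$. As $W^ru^{-r/2}\le1$, the replacement changes $\mu_S$ by $O^*(\sigma^{20})$ in $\ell^1$.

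After the replacement, different values of $j$ still use disjoint sets of positions, and $\|\chi f^*_{a,b,g}\|_2\le RW^{-1/2}$. By Lemma~\ref{lem:pairs}, the new measure has norm, relative to $A^n$, at most
\[
N^2\cdot O(\log m)\,\sigma^2\Big(\frac{R^2}W\sum_{g\le M}\frac1{\min(g,m)}\Big)^{1/2}\le K^{O(1)}\sigma^2(t+1)^{-1/4}.
\]
Here we used that the sum over $g$ is at most $1+\log m+K^4$. Since $(t+1)^{-1/4}\ge1/m$, this bound also absorbs $O^*(\sigma^3)$. So $\mu$ is $(s_t,O^*(\sigma^{4.2}))$-small relative to $A^n$, where $s_t=K^{O(1)}\sigma^2(t+1)^{-1/4}$.

\paragraph{Step 6. Condition (H3).}
We first pass to the reference law $\nu=A'^{\,3t+1}$. Let $\Omega=\{y:A^n(y)>2K^{37}\nu(y)\}$. By \eqref{eq:reference}, we have $A^n(\Omega)=O^*(\sigma^{4.2})$.

Suppose $\|\mu_1\|_{A^n}\le s_t$. The restriction of $\mu_1$ to $\Omega^c$ has norm at most $\sqrt{2K^{37}}\,s_t$ relative to $\nu$. Its restriction to $\Omega$ has $\ell^1$ norm at most $s_t\sqrt{A^n(\Omega)}=O^*(\sigma^{4.1})$. Hence
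\begin{equation}\label{eq:newsmall}
\mu\text{ is }\big(s'_t,O^*(\sigma^{4.1})\big)\text{-small relative to }\nu,\qquad s'_t=K^{O(1)}\sigma^2(t+1)^{-1/4}.
\end{equation}

Now define
\[
\widetilde P_c=\min(P'_c,K^9A'),\qquad\Delta'_c=\widetilde P_c-\|\widetilde P_c\|_1A'.
\]
Then $\Delta'_c$ has mass zero, $\Delta'_0=0$, and $|\Delta'_c|\le K^9A'$. By \eqref{eq:newH2}, we have $\|P'_c-A'-\Delta'_c\|_1\le2\sigma^{8.4}$.

Let $\widetilde\mu$ be defined like $\mu$, with $\Delta'_c$ in place of $P'_c-A'$. It also satisfies \eqref{eq:newsmall}, and its density $\phi=\widetilde\mu/\nu$ is bounded by $K^9(t+1)=O^*(1)$. Splitting $\widetilde\mu$ as in \eqref{eq:newsmall} gives
\[
\|\widetilde\mu\|_\nu^2=\sum_y\phi(y)\widetilde\mu(y)\le s'_t\,\|\widetilde\mu\|_\nu+O^*(\sigma^{4.1}).
\]
Therefore
\[
\|\widetilde\mu\|_\nu\le s'_t+O^*(\sigma^{2.05})\le K^{c_0}\sigma^2(t+1)^{-1/4}
\]
for an absolute constant $c_0$. This is (H3) at level $k+1$. \qed

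\subsection{Proof of Lemma~\ref{lem:pairs}}\label{sec:pairs}

Let $Y_1,\dots,Y_n$ be independent strings with law $A$. A function $F$ of these strings \emph{represents} the measure $y\mapsto\E[F\cdot\one(Y_1\cdots Y_n=y)]$. Conditional expectation is a contraction in $L^2$. So this measure has norm at most $\|F\|_2$ relative to $A^n$.

Assign to each pair $(i,i')$ the largest power of two $s$ with $s\le\max\{1,\min((i'-i)/4,m)\}$. Then $s\ge\min(i'-i,m)/8$. There are $O(\log m)$ values of $s$, so by the triangle inequality it suffices to treat one of them.

Put $t=s-1$ and divide the positions into cells of length $s$. The \emph{window} of a cell consists of the cell and the $t$ positions on each side of it. Since $i'-i>4t$, the cells of $i$ and $i'$ have disjoint windows. Both windows lie in $[1,n]$.

Suppose $i$ has offset $j\in[0,t]$ in its cell. Let $\phi_i$ be the density of $A^{t+j}\Delta_aA^{2t-j}$ relative to $A^{3t+1}$, evaluated at the concatenation of the $Y$'s in the window of that cell. Define $\psi_{i'}$ in the same way from $\Delta_b$. Both functions have mean zero, and $\phi_i\psi_{i'}$ represents $\Delta_{i,i'}$.

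For cells $I,I'$, put $F_{I,I'}=\sum_{i\in I,\,i'\in I'}x_{i,i'}\phi_i\psi_{i'}$, summing only over pairs with the chosen $s$. By (H3), the map $\lambda\mapsto\sum_{i\in I}\lambda_i\phi_i$ from $\ell^2$ to $L^2$ has norm at most $\sigma s^{-1/4}$. The same holds for $I'$. The two windows are independent, and operator norms multiply under tensor products of Hilbert spaces. So
\[
\|F_{I,I'}\|_2^2\le\frac{\sigma^4}s\sum_{i\in I,\,i'\in I'}x_{i,i'}^2.
\]

Suppose the window of $J$ or of $J'$ is disjoint from the windows of both $I$ and $I'$. Integrating over that window shows that $F_{J,J'}$ is orthogonal to $F_{I,I'}$. A window meets at most five windows, so each $F_{I,I'}$ is orthogonal to all but at most $100$ of these functions. Hence $\|\sum F_{I,I'}\|_2^2\le100\sum\|F_{I,I'}\|_2^2$, which proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:codes}: Concatenation with Bukh--Ma Codes}

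\subsection{Construction of the Code}

Choose $z$ and a small $\eps\le1/q$, with $1/\eps$ an integer, such that $\gamma+2z\delta\le(1-4\eps)\theta_z$. Let $\Lambda_0$ be the list size in Theorem~\ref{thm:ghs}, and set
\[
b=72q^2\Lambda_0/\eps^2,\qquad\Lambda=\lceil2b/\eps\rceil,\qquad\alpha=b/\Lambda^2.
\]
Apply Theorem~\ref{thm:outer} with parameters $\alpha$, $\kappa/2$ and $2C$ to obtain $\Sigma$ and $\tau$. Then choose $L\ge4/\eps$ so large that the Bukh--Ma code of length $L$ has distinct codewords $u_a$ for all $a\in\Sigma$. This order of choices is possible because $\Lambda_0$ does not depend on $L$. Put $\rho_0=\tau/L$.

For large $n$, let $n_0=\lfloor n/L\rfloor$ and let $\mathcal W\subseteq\Sigma^{n_0}$ be the outer code. The code $\mathcal X$ consists of the words $u(w)=u_{w_1}\cdots u_{w_{n_0}}$ for $w\in\mathcal W$, each followed by $n-n_0L$ ones. Its size is at least $\exp(n^{1-\kappa})$.

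If $\rho\le\rho_0$, a trace of $u_a$ is empty with probability at least $1-\rho L\ge1-\tau$. So the trace laws of any two codewords are within $\ell^1$ distance $n_0^{-2C}\le n^{-C}$.

\subsection{Bounding the List Size}

We adapt the sliding-window decoder of~\cite{GHS}. Fix a string $v$. We may assume $|v|\le qn$, since otherwise it approximates no codeword. Let $s=\lfloor\eps L/2\rfloor$, and extend $v$ by fewer than $s$ symbols so that $s$ divides its length. A \emph{test interval} is a factor of the extended string that has length at most $2qL$ and whose endpoints are multiples of $s$.

For each test interval $v'$, write down all letters $a$ with $\adv(u_a,v')\ge\eps\theta_zL$. Do this in order of left endpoints, and call the resulting string $T$. There are at most $9qn_0/\eps$ left endpoints, and at most $8q/\eps$ test intervals for each. By Theorem~\ref{thm:ghs}, we get $|T|\le bn_0$.

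Suppose the original $v$ is a $(\gamma,\delta)$-approximation of the codeword of $w$. Their advantage is at least $4\eps\theta_zn$. Discarding the final ones changes it by $O(qL)$, so $\adv(u(w),v)\ge3\eps\theta_zn_0L$. A longest common subsequence splits $v=v_1\cdots v_{n_0}$ so that
\[
\sum_i\adv(u_{w_i},v_i)\ge3\eps\theta_zn_0L.
\]
Each term is at most $\theta_zL$. Hence at least $\eps n_0$ terms are at least $2\eps\theta_zL$. Call their indices \emph{good}.

For a good $i$, positivity of the advantage gives $L/q<|v_i|<qL$. Rounding the endpoints of $v_i$ outwards gives a test interval, and lowers the advantage by at most $2s\le\eps\theta_zL$. So $w_i$ was written down for that interval. Since $|v_i|>s$, different good indices give different left endpoints. Thus $T$ has a set of at least $\eps n_0$ positions that spells a subsequence of $w$.

For distinct $w,w'\in\mathcal W$, these sets of positions meet in at most $\LCS(w,w')\le\alpha n_0$ places. If $v$ approximated $\Lambda$ codewords, inclusion--exclusion would give
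\[
|T|\ge\Lambda\eps n_0-\tfrac12\Lambda^2\alpha n_0\ge\tfrac32bn_0.
\]
This contradiction proves Theorem~\ref{thm:codes}. \qed

\section{Proof of Theorems~\ref{thm:binary} and~\ref{thm:region}: The Feasibility Region}

\subsection{Outside the Polygon: One Trace Suffices}

The algorithm outputs the periodic strings that the adversary of~\cite{GHS} uses to defeat list decoding. If $\gamma\ge q-1$, it outputs $(12\cdots q)^n$, which contains $x$ as a subsequence.

Otherwise, put $p_i=\big(\frac{i(i-1)}q,\frac{q-i}q\big)$. There are $z\in\{1,\dots,q-1\}$, $\lambda\in[0,1]$ and $\delta_0<\delta$ with $(\gamma,\delta_0)=\lambda p_z+(1-\lambda)p_{z+1}$. Let $\eta=(\delta-\delta_0)/3$. Cut both $x$ and the trace after a $\lambda$ fraction of their lengths.

By Chebyshev's inequality, with probability $1-o(1)$, the number of surviving copies of each letter from each part of $x$ is within $o(\rho n)$ of its mean. On this event, the cut in the trace is within $o(\rho n)$ of the image of the cut in $x$. So the letter counts in the two parts of the trace, divided by $\rho$, give those in the two parts of $x$ up to $o(n)$.

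Put $i=z$ for the first part and $i=z+1$ for the second. For a part of $x$ of length $n'$, let $a_1,\dots,a_i$ be the most frequent letters in the corresponding part of the trace. Together they occur at least $s=\max\{0,\lfloor in'/q-\eta n\rfloor\}$ times in that part of $x$. Hence $(a_1\cdots a_i)^s$ is obtained from the part by $n'-s$ deletions and $(i-1)s$ insertions.

The algorithm outputs the concatenation of these two strings. In total this uses at most $\gamma n$ insertions and at most $(\delta_0+2\eta)n+O(1)\le\delta n$ deletions. This proves the first part of Theorem~\ref{thm:region}.

\subsection{Inside the Polygon: Polynomially Many Traces Do Not}

Take the code $\mathcal X$ of Theorem~\ref{thm:codes} with parameters $2C+1$ and $\kappa/2$, and fix $x_0\in\mathcal X$. For any $x\in\mathcal X$, the laws of $n^C$ traces of $x$ and of $x_0$ are within $\ell^1$ distance $n^{-C-1}$.

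Run the algorithm on traces of $x_0$. Its output approximates at most $\Lambda\exp(n^{1-\kappa})$ codewords. So its success probability on the source $x$, averaged over $x\in\mathcal X$, is at most
\[
\Lambda\exp\big(n^{1-\kappa}-n^{1-\kappa/2}\big)+n^{-C-1}\le n^{-C}.
\]
This proves the second part of Theorem~\ref{thm:region}.

Finally, a string $v$ of length $n$ is a $(\delta,\delta)$-approximation of $x$ exactly when $\LCS(x,v)\ge(1-\delta)n$. The point $(\delta,\delta)$ lies in $F_q$ exactly when $\delta<\max_z\theta_z/(2z+1)$. For $q=2$ this reads $\delta<1/3$, which proves Theorem~\ref{thm:binary}.

For general $q$ it gives the limit stated after Theorem~\ref{thm:region}. Indeed, at the diagonal boundary point the output of the single-trace algorithm has length $(1-O(q\eta))n$, so it can be padded to length $n$. \qed

\appendix
\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:lcs}}\label{app:lcs}

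Call a code of length $L$ \emph{$(\eta,\zeta)$-separated} if all factors $u,v$ of distinct codewords satisfy
\[
\LCS(u,v)\le\eta(|u|+|v|)+\zeta L.
\]
Single letters form a $(0,0)$-separated code. Concatenate an $(\eta,\zeta)$-separated inner code with an outer code of length $M\ge6$ and relative LCS at most $\alpha$. We claim that the result is $(\eta+\zeta,\ \alpha+\zeta/2)$-separated.

Take a common subsequence of factors $u,v$ of two distinct concatenated words. Join two inner blocks, one from each word, if a symbol of one is matched to a symbol of the other. The joined pairs form a monotone sequence, so there are at most $(|u|+|v|)/L+3$ of them. The matches of different joined pairs span disjoint factors in both words. Hence the pairs carrying different outer letters contribute at most
\[
\eta(|u|+|v|)+\zeta(|u|+|v|+3L).
\]

The pairs carrying equal outer letters form a bipartite graph. Each matching of this graph is a common subsequence of the two outer words. By K\H{o}nig's theorem the graph has a vertex cover of size at most $\alpha M$, so these pairs contribute at most $\alpha ML$. Since $3\zeta L\le\zeta ML/2$, the claim follows.

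Each concatenation therefore increases $\eta+2\zeta$ by at most $2\alpha$. The final relative LCS is at most $2\eta+\zeta\le4\sum_i\alpha_i$. \qed

\subsection{Proof of Lemma~\ref{lem:slide}}\label{app:slide}

The measure $U=\min(A^m,A^{m+1})$ has mass $u\ge1/2$. We work with polynomials in a commuting variable $X$ whose coefficients are measures, normed by the sum of the $\ell^1$ norms of the coefficients. Write
\[
Q=\frac{A^m+XA^{m+1}}2=\frac{1+X}2\,U+V,
\]
where $V$ is nonnegative and has mass $1-u$.

The polynomial $(1-X)\big(\frac{1+X}2\big)^j$ has norm twice the largest binomial probability, which is at most $2/\sqrt{j+1}$. Expanding $Q^h$ and letting $J\sim\mathrm{Bin}(h,u)$, we get
\[
\|(1-X)Q^h\|_1\le\E\frac2{\sqrt{J+1}}\le\frac{2\sqrt2}{\sqrt{h+1}}.
\]
The last step uses Jensen's inequality and $\E\frac1{J+1}\le\frac1{u(h+1)}$.

Let $b_j=\binom hj2^{-h}$. The coefficient of $X^j$ in $(1-X)Q^h$ is
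\[
(b_j-b_{j-1})A^{mh+j}-b_{j-1}(1-A)A^{mh+j-1}.
\]
The first summands have total norm at most $2/\sqrt{h+1}$. Since $\|(1-A)A^t\|_1$ is nonincreasing in $t$,
\[
\|(1-A)A^{(m+1)h}\|_1\le\sum_{j=0}^hb_j\|(1-A)A^{mh+j}\|_1\le\frac5{\sqrt{h+1}}.
\]
Taking $h=\lfloor t/(m+1)\rfloor$ proves the first part.

For the second part, let $\mathsf L$ and $\mathsf R$ denote left and right multiplication by $A$. These are commuting contractions of $\ell^1$. The polynomial $v$ is supported on $[s,n-s-r]$, and the measure to be bounded is
\[
\sum_iv_i\,\mathsf L^i\,\mathsf R^{\,n-r-i}(\mathsf R-\mathsf L)^rZ.
\]
Put $t=\lfloor s/r\rfloor\ge s/(2r)$. Each term contains $r$ factors $(\mathsf R-\mathsf L)\mathsf L^t\mathsf R^t$. Writing $\mathsf R-\mathsf L=(1-\mathsf L)-(1-\mathsf R)$ and applying the first part, each such factor has norm at most $16\sqrt{m/t}\le23\sqrt{rm/s}$. \qed

\end{document}
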